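\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\sisus}{\operatorname{int}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[X-ray tomography via exposed points]
{Geodesic X-ray tomography for piecewise constant functions via exposed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ilmavirta, Lehtonen and Salo that a nonzero piecewise constant function on a compact nontrapping surface with strictly convex boundary has a nonzero integral over some geodesic. The higher dimensional version, which assumes a strictly convex function, follows from the same argument. We work at a single exposed point of the support, and need neither layer stripping nor curvature flow.
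\end{abstract}

\maketitle

\section{Introduction}

The geodesic X-ray transform on a compact Riemannian manifold~$(M,g)$ with boundary assigns to a function its integrals over the geodesics that run from boundary to boundary. The boundary is called \emph{strictly convex} if its second fundamental form is positive definite, and~$M$ is called \emph{nontrapping} if every geodesic reaches~$\partial M$ in finite time. Paternain, Salo and Uhlmann~\cite{PSU} conjectured that these two conditions make the transform injective.

For piecewise constant functions (see section~\ref{sec:pwc}), Ilmavirta, Lehtonen and Salo proved the following result~\cite[Theorem~1.1]{ILS}. The purpose of this note is to give a simpler proof of it.

\begin{theorem}
\label{thm:main}
Suppose that~$(M,g)$ is compact and nontrapping, that its boundary is smooth and strictly convex, and that one of the following holds:
\begin{enumerate}
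\item[(a)] $\dim(M)=2$;
\item[(b)] $\dim(M)\geq3$ and there is a smooth strictly convex function on~$M$.
\end{enumerate}
Then a piecewise constant function $f\colon M\to\R$ whose integral vanishes over every geodesic joining boundary points is identically zero.
\end{theorem}

Part~(b) is also contained in the microlocal results of~\cite{UV,PSUZ}. The proof in~\cite{ILS} has four stages. A planar corner is treated with a Vandermonde determinant. A corner on a surface is reduced to a planar one by differentiating the intersection points of geodesics and edges. Higher dimensions are reduced to two by means of auxiliary surfaces. Finally, the local result is iterated along a convex foliation, which in case~(a) is obtained from the curve shortening flow~\cite{BGL}. The later work on matrix weights~\cite{IR} and on reconstruction~\cite{Lebovici} follows the same scheme.

Our proof has two steps. First, if the support of~$f$ has an \emph{exposed point} (definition~\ref{def:exposed}), then some geodesic integral of~$f$ is nonzero (theorem~\ref{thm:local}). This is shown in all dimensions at once, by dominated convergence and a change of variable. Second, an exposed point exists. In case~(b) we maximize the convex function on the support. In case~(a) we take, among the geodesics meeting the totally convex hull of the support, one that enters at the smallest angle (lemma~\ref{lma:exposed-2d}). This takes the place of the curvature flow, so the whole proof uses only textbook facts.

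Several ideas are borrowed. From~\cite{ILS} come the passage to the tangent function, the slightly tilted geodesic in case~1 of theorem~\ref{thm:local}, and the expansion in the slope of a line. Concluding from vanishing moments is a classical device in support theorems~\cite{Helgason,Strichartz}. Totally convex sets are familiar from~\cite{CG}. Lemma~\ref{lma:exposed-2d} is modelled on two facts of linear convexity: a farthest point of a compact set is exposed (compare~\cite{Straszewicz}), and the extreme points of the convex hull of a compact set belong to the set.

\section{Preliminaries}

Throughout, $(M,g)$ is a compact nontrapping manifold of dimension $n\geq2$ with strictly convex boundary.

\subsection{Piecewise constant functions}
\label{sec:pwc}

A \emph{regular simplex} is the image of the standard $n$-simplex under an embedding into~$M$ which is~$C^1$, with injective differential, up to the boundary. In~\cite{ILS} a function is called piecewise constant if, for some tiling of~$M$ by regular simplices, it is constant in the interior of each simplex and zero on their boundaries. Such a tiling is finite. Discarding the simplices on which~$f$ vanishes, we have
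\begin{equation}
\label{eq:f}
f=\sum_{i=1}^m a_i\chi_{\sisus(\Delta_i)},\qquad a_i\neq0,
\end{equation}
where $\Delta_1,\dots,\Delta_m$ are regular simplices with disjoint interiors. No other property of the tiling will be used. We write $K=\Delta_1\cup\dots\cup\Delta_m$ for the support of~$f$.

\subsection{Adding a collar}
\label{sec:collar}

A standard extension spares us a separate treatment of boundary points. Extend~$g$ across~$\partial M$ and let~$\rho$ be the signed distance to~$\partial M$, positive outside~$M$. By strict convexity, the Hessian of $\rho+\rho^2$ is positive definite on~$\partial M$, and hence on a collar $\{0\leq\rho\leq\eps\}$. Let~$N$ be the union of~$M$ and this collar. Then~$N$ is compact, its boundary is strictly convex, and $M\subset\sisus(N)$.

Along a geodesic in the collar, $\rho+\rho^2$ is uniformly convex. Therefore a geodesic that leaves~$M$ does not return, and no geodesic stays in the collar forever. In particular~$N$ is nontrapping. The lengths of its geodesics are bounded, since a limit of longer and longer geodesics would be trapped.

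\begin{definition}
A subset of~$N$ is \emph{totally convex} if it contains every geodesic segment of~$N$ whose endpoints it contains.
\end{definition}

We have just seen that~$M$ is totally convex. We extend~$f$ by zero to~$N$. Its integral over a maximal geodesic of~$N$ is then either trivially zero or equal to its integral over a geodesic of~$M$ joining boundary points. We denote by~$\gamma_{p,v}$ the maximal geodesic of~$N$ with $\gamma_{p,v}(0)=p$ and $\dot\gamma_{p,v}(0)=v$, not necessarily of unit speed.

\subsection{Tangent cones}

Fix $x\in K$ and smooth coordinates in which $x=0$, and identify~$T_xN$ with~$\R^n$. For~$p$ near~$0$ and bounded~$v$ we have, uniformly as $t\to0$,
\begin{equation}
\label{eq:taylor}
\gamma_{p,v}(t)=p+tv+O(t^2).
\end{equation}

Suppose $x\in\Delta_i$. By the inverse function theorem, the barycentric coordinates of~$\Delta_i$ that vanish at~$x$ extend to $C^1$-functions $b_1,\dots,b_r$ near~$x$ with independent differentials. Near~$x$, the simplex is given by the inequalities $b_j\geq0$ and its interior by $b_j>0$. We call $\ell_j=\der b_j(x)$ the \emph{face covectors} of the \emph{tangent cone}
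\[
C_i=\{z\in\R^n;\ \ell_1(z)\geq0,\dots,\ell_r(z)\geq0\}.
\]
The interior of~$C_i$ is nonempty and is given by the strict inequalities. If $x\notin\Delta_i$, we put $C_i=\emptyset$.

If $h_k\to0^+$ and $z_k/h_k\to z$, then $z_k\to x$ and $b_j(z_k)/h_k\to\ell_j(z)$. Hence for all large~$k$
\begin{equation}
\label{eq:cone}
\begin{aligned}
z\in\sisus(C_i)&\implies z_k\in\sisus(\Delta_i),\\
z\notin C_i&\implies z_k\notin\Delta_i.
\end{aligned}
\end{equation}
In particular, the cones~$C_i$ have disjoint interiors. The \emph{tangent function} of~$f$ at~$x$ is
\[
T_xf=\sum_{i=1}^m a_i\chi_{\sisus(C_i)}.
\]

\subsection{Exposed points}

\begin{definition}
\label{def:exposed}
A point $x\in K$ is \emph{exposed} by a covector $\lambda\in T_x^*N$ if $\gamma_{x,v}(t)\notin K$ whenever $t>0$, $v\neq0$ and $\lambda(v)\geq0$.
\end{definition}

If $v\in\sisus(C_i)$, then $\gamma_{x,v}(t)\in\Delta_i$ for small $t>0$ by~\eqref{eq:taylor} and~\eqref{eq:cone}. Thus at an exposed point
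\begin{equation}
\label{eq:negative}
\lambda(v)<0\quad\text{for all nonzero }v\in\sisus(C_i)\text{ and all }i.
\end{equation}
In particular $\lambda\neq0$.

\section{X-ray tomography of homogeneous functions in Euclidean space}

\begin{lemma}
\label{lma:moments}
Let $F\colon\R^n\to\R$ be a bounded Borel function with $F(cz)=F(z)$ for $c>0$. Let $y,w\in\R^n$ and $S>0$. Suppose that for each~$\tau$ near zero the function $s\mapsto F(y+s(w+\tau y))$ vanishes almost everywhere outside $[-S,S]$ and has integral zero. Then $F(y+uw)=0$ for almost every $u\in\R$.
\end{lemma}

\begin{proof}
Put $G(u)=F(y+uw)$, which vanishes almost everywhere outside $[-S,S]$. For $\abs{s}\leq2S$ and $\abs{\tau}<1/(2S)$, homogeneity gives
\[
F(y+s(w+\tau y))=G(u),\qquad u=\frac{s}{1+\tau s}.
\]
As~$s$ runs over $[-2S,2S]$, the variable~$u$ covers $[-S,S]$. Hence for small~$\tau$
\[
0=\int_{-S}^S\frac{G(u)}{(1-\tau u)^2}\,\der u
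=\sum_{k=0}^\infty(k+1)\tau^k\int_{-S}^Su^kG(u)\,\der u.
\]
All moments of~$G$ vanish, so $G=0$ almost everywhere by the Weierstrass approximation theorem.
\end{proof}

\section{Limits of geodesics at an exposed point}

In this section $x\in K$ is exposed by~$\lambda$, and $w\neq0$ satisfies $\lambda(w)=0$. Applying definition~\ref{def:exposed} to~$\pm w$, we see that~$\gamma_{x,w}$ meets~$K$ only at time zero. The first lemma tells where nearby geodesics can meet~$K$.

\begin{lemma}
\label{lma:localize}
There is $\delta>0$ such that if $\abs{p}<\delta$, $\abs{v-w}<\delta$ and $\abs{p}<\delta\abs{t}$, then for every~$i$
\[
\gamma_{p,v}(t)\in\Delta_i\implies\sgn(t)\,w\in C_i.
\]
\end{lemma}

\begin{proof}
Otherwise there are an index~$i$, a sign~$\sigma$ with $\sigma w\notin C_i$, and points $z_k=\gamma_{p_k,v_k}(t_k)\in\Delta_i$ with
\[
p_k\to0,\qquad v_k\to w,\qquad p_k/t_k\to0,\qquad\sgn(t_k)=\sigma.
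\]
The times~$t_k$ are bounded. Any limit point~$t$ of them satisfies $\gamma_{x,w}(t)\in K$, so $t_k\to0$. Now~\eqref{eq:taylor} gives $z_k/\abs{t_k}\to\sigma w$, and by~\eqref{eq:cone} we have $z_k\notin\Delta_i$ for large~$k$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lma:limit}
Suppose that neither~$w$ nor~$-w$ lies in any~$C_i$. Let $y\neq0$ be a vector on which no face covector vanishes, and let $\abs{v-w}<\delta$, with~$\delta$ from lemma~\ref{lma:localize}. Then $T_xf(y+sv)=0$ for almost every~$s$ with $\abs{s}>\abs{y}/\delta$, and
\[
\lim_{h\to0^+}\frac1h\int f(\gamma_{hy,v}(t))\,\der t
=\int_\R T_xf(y+sv)\,\der s.
\]
\end{lemma}

\begin{proof}
The expression under the limit equals $\int_\R f_h(s)\,\der s$, where $f_h(s)=f(\gamma_{hy,v}(hs))$ is taken to be zero when the geodesic is not defined. The functions~$f_h$ are uniformly bounded. For small~$h$ they vanish for $\abs{s}>\abs{y}/\delta$, by lemma~\ref{lma:localize}.

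For fixed~$s$ we have $\gamma_{hy,v}(hs)/h\to y+sv$ by~\eqref{eq:taylor}. By~\eqref{eq:cone} it follows that $f_h(s)\to T_xf(y+sv)$, unless some face covector vanishes on $y+sv$. The choice of~$y$ leaves only finitely many such exceptional~$s$. This gives the first claim, and the second follows by dominated convergence.
\end{proof}

\section{X-ray tomography near an exposed point}

\begin{theorem}
\label{thm:local}
Let~$f$ be as in~\eqref{eq:f}. If its support~$K$ has an exposed point, then~$f$ has a nonzero integral over some maximal geodesic of~$N$.
\end{theorem}

\begin{proof}
Let~$x$ be exposed by~$\lambda$. There are finitely many face covectors at~$x$, and a vector space is not a finite union of proper subspaces. Since $n\geq2$, we can therefore choose
\begin{itemize}
\item a vector $w\neq0$ with $\lambda(w)=0$, such that every face covector vanishing on~$w$ is a multiple of~$\lambda$, and
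\item a vector $y\neq0$ in the interior of one of the cones, such that no face covector vanishes on~$y$.
\end{itemize}
Then $\lambda(y)<0$ by~\eqref{eq:negative}, and~$T_xf$ is a nonzero constant near~$y$.

\emph{Case 1: one of~$\pm w$ lies in some cone~$C_i$.}
Changing the sign of~$w$ if needed, assume $w\in C_i$. Put $v=w+\tau y$ with $\tau>0$ small. We claim that $v\in\sisus(C_i)$. Let~$\ell$ be a face covector of~$C_i$. If $\ell(w)>0$, then $\ell(v)>0$. If $\ell(w)=0$, then $\ell=c\lambda$, and $c<0$ because $\ell>0>\lambda$ on~$\sisus(C_i)$. So again $\ell(v)=c\tau\lambda(y)>0$, proving the claim. The claim applies to every cone containing~$w$, and the cones have disjoint interiors. Thus~$C_i$ is the only cone containing~$w$.

Consider the geodesic~$\gamma_{x,v}$. For $t<0$ it misses~$K$, since $\lambda(-v)>0$. For $t>0$ it misses every~$\Delta_j$ with $j\neq i$, by lemma~\ref{lma:localize} with $p=0$. For small $t>0$ it lies in~$\sisus(\Delta_i)$, since $v\in\sisus(C_i)$. The integral of~$f$ over~$\gamma_{x,v}$ is therefore a positive multiple of $a_i\neq0$.

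\emph{Case 2: neither of~$\pm w$ lies in any cone.}
Suppose that all geodesic integrals of~$f$ vanish. Lemma~\ref{lma:limit} with $v=w+\tau y$ shows that $F=T_xf$ satisfies the hypotheses of lemma~\ref{lma:moments} with $S=\abs{y}/\delta$. Hence $T_xf(y+uw)=0$ for almost every~$u$. This is impossible, as~$T_xf$ is a nonzero constant near~$y$.
\end{proof}

\section{Existence of exposed points}

In this section~$K$ may be any nonempty compact subset of~$M$.

\subsection{Two dimensions}

In a Euclidean disc, the construction below selects a point of~$K$ farthest from the centre.

\begin{lemma}
\label{lma:exposed-2d}
If $\dim(M)=2$, then~$K$ has an exposed point.
\end{lemma}

\begin{proof}
Let~$H$ be the intersection of all closed totally convex subsets of~$N$ containing~$K$. It is compact and totally convex, and $H\subset M\subset\sisus(N)$ because~$M$ is one of these subsets.

Orient~$\partial N$ and parametrize it by arc length~$\beta$. For $\alpha\in[0,\pi]$, let $t\mapsto\Gamma(\beta,\alpha,t)$ be the unit speed geodesic that starts at the boundary point~$\beta$ and enters~$N$ at angle~$\alpha$ with the boundary. Since~$N$ is nontrapping, with geodesics of bounded length, the set $\Gamma^{-1}(H)$ is nonempty and compact. Choose $(\beta_0,\alpha_0,t_0)\in\Gamma^{-1}(H)$ with~$\alpha_0$ minimal, and put
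\[
\gamma=\Gamma(\beta_0,\alpha_0,\cdot),\qquad x=\gamma(t_0).
\]
We have $0<\alpha_0<\pi$, as geodesics tangent to~$\partial N$ reduce to a point.

\emph{Step 1: $\gamma$ meets~$H$ only at time~$t_0$.}
Let~$J(t)$ and~$Y(t)$ be the normal components of~$\partial_\beta\Gamma$ and~$\partial_\alpha\Gamma$ along~$\gamma$. Both solve the scalar Jacobi equation, and
\[
\abs{J(0)}=\sin\alpha_0\neq0,\qquad Y(0)=0,\qquad\abs{Y'(0)}=1.
\]
Thus the zeros of~$J$ are isolated, and~$J$ and~$Y$ have no common zero, their Wronskian being a nonzero constant.

Suppose $\gamma(t_1)\in H$. If $J(t_1)\neq0$, then~$\partial_\beta\Gamma$ and~$\partial_t\Gamma$ are independent at $(\beta_0,\alpha_0,t_1)$. By the implicit function theorem, the equation $\Gamma(\beta,\alpha,t)=\gamma(t_1)$ can then be solved for $(\beta,t)$ for every~$\alpha$ near~$\alpha_0$, which contradicts the minimality of~$\alpha_0$. So~$J$ vanishes on~$\gamma^{-1}(H)$. This set is an interval by total convexity, and hence it equals~$\{t_0\}$.

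\emph{Step 2: coordinates near~$x$.}
As $J(t_0)=0$, we have $Y(t_0)\neq0$. Therefore $(\alpha,t)\mapsto\Gamma(\beta_0,\alpha,t)$ defines coordinates in a neighborhood~$V$ of~$x$, and we regard~$\alpha$ as a function on~$V$. The minimality of~$\alpha_0$ and step~1 give
\begin{equation}
\label{eq:strict}
\alpha>\alpha_0\quad\text{on }(H\cap V)\setminus\{x\}.
\end{equation}
The level curves of~$\alpha$ are geodesics, so a geodesic in~$V$ that is tangent to one of them runs along it. Consequently
\begin{equation}
\label{eq:monotone}
\alpha\text{ is constant or strictly monotone along each geodesic in }V.
\end{equation}

\emph{Step 3: $x\in K$.}
If not, take an open neighborhood~$U$ of~$x$ whose closure lies in $V\setminus K$. By~\eqref{eq:strict} there is $c>\alpha_0$ with $\alpha>c$ on the compact set $H\cap\partial U$. The open set $W=U\cap\{\alpha<c\}$ contains~$x$, and $\alpha=c$ on $H\cap\partial W$.

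A geodesic segment with endpoints in $H\setminus W$ lies in~$H$. If it met~$W$, it would contain a subsegment in~$\overline W$ with $\alpha=c$ at both ends and $\alpha<c$ in between, contrary to~\eqref{eq:monotone}. Thus $H\setminus W$ is a closed totally convex set which contains~$K$ but not~$x$. This contradicts the definition of~$H$.

\emph{Step 4: $x$ is exposed by $\lambda=-\der\alpha$.}
Let $v\neq0$ with $\der\alpha(v)\leq0$. By~\eqref{eq:monotone} we have $\alpha(\gamma_{x,v}(t))\leq\alpha_0$ for small $t>0$, so these points are outside~$H$ by~\eqref{eq:strict}. Since $x\in H$ and~$H$ is totally convex, $\gamma_{x,v}(t)\notin H$ for all $t>0$. As $K\subset H$, the lemma follows.
\end{proof}

\subsection{Higher dimensions}

\begin{lemma}
\label{lma:exposed-hd}
If there is a smooth strictly convex function $\phi\colon M\to\R$, then~$K$ has an exposed point.
\end{lemma}

\begin{proof}
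Let~$x$ maximize~$\phi$ on~$K$, and put $\lambda=\der\phi(x)$. Suppose $\gamma_{x,v}(t)\in K$ with $t>0$, $v\neq0$ and $\lambda(v)\geq0$. The segment $\gamma_{x,v}([0,t])$ lies in~$M$ by total convexity. Along it~$\phi$ is strictly convex with nonnegative initial derivative. Hence $\phi(\gamma_{x,v}(t))>\phi(x)$, contradicting the choice of~$x$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:main}}

Suppose $f\not\equiv0$, so that its support is nonempty. The support has an exposed point, by lemma~\ref{lma:exposed-2d} in case~(a) and by lemma~\ref{lma:exposed-hd} in case~(b). Theorem~\ref{thm:local} gives a maximal geodesic of~$N$ over which the integral of~$f$ is nonzero. By section~\ref{sec:collar}, its part in~$M$ is a geodesic joining boundary points and has the same integral. This contradicts the hypothesis.\qed

\end{document}
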